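\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]

\begin{document}
\title{Connectivity keeping paths and their pendant extensions in triangle-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a path, or a path with one extra leaf, and let $(X,Y)$ be its bipartition. Ma, Liu, Zhang and Hong showed that every $k$-connected triangle-free graph $G$ with $\delta(G)\geq k+\max\{|X|,|Y|\}$ has a copy of $T$ whose deletion leaves a $k$-connected graph. When $\kappa(G)=k$, the copy can be found in any given end of $G$. A path can be made to start at any vertex of that end, or at any vertex of $G$ when $\kappa(G)>k$.

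We give a short, self-contained proof of all these statements. We disregard the $k$-cutsets that have a side with at most $k$ vertices. One crossing argument then justifies every vertex deletion, whatever the parity of the legs of $T$ and whatever the value of $\kappa(G)$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and terms not defined here are as in \cite{Bondy}. We write $\kappa(G)$ for the connectivity of a graph $G$ and $\delta(G)$ for its minimum degree. For $A\subseteq V(G)$, the set $N_G(A)$ consists of the vertices outside $A$ that have a neighbor in $A$. A {\it fragment} of $G$ is a nonempty set $F$ with $|N_G(F)|=\kappa(G)$ and $F\cup N_G(F)\neq V(G)$. An {\it end} is a fragment that is minimal under inclusion.

The study of connectivity keeping subgraphs goes back to Chartrand, Kaugars and Lick \cite{Chartrand}, who proved the case $m=1$ of the next theorem.

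\begin{theorem}[\upshape Mader~\cite{Mader1}]
Let $k,m\geq1$. A $k$-connected graph $G$ with $\delta(G)\geq\lfloor 3k/2\rfloor+m-1$ has an $m$-vertex path $P$ for which $G-V(P)$ is $k$-connected.
\end{theorem}

Mader conjectured the same for every tree on $m$ vertices. This was proved by Diwan and Tholiya \cite{Diwan} for $k=1$, and recently by Liu and Ning \cite{LiuNing} for all $k\geq2$. A smaller bound was proposed for bipartite graphs.

\begin{conjecture}[\upshape Luo, Tian and Wu~\cite{Luo}]\label{LTW}
Let $T$ be a tree with bipartition $(X,Y)$. A $k$-connected bipartite graph $G$ with $\delta(G)\geq k+\max\{|X|,|Y|\}$ has a copy $T'$ of $T$ for which $G-V(T')$ is $k$-connected.
\end{conjecture}

Wei \cite{Wei} has proved Conjecture \ref{LTW} by adapting the method of Liu and Ning. Chu, Fujita, Park and Ryu \cite{CFPR} asked whether it extends to triangle-free graphs. In these graphs minimum degree $k+m-1$ is enough for every tree of order $m$, where $k,m\geq2$ \cite{LiuNing}, but this equals the proposed bound only for stars. For paths, Fujita \cite{Fujita} obtained the bound $k+(m+1)/2$.

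Ma, Liu, Zhang and Hong reached the proposed bound for two families of trees. For $1\leq i\leq m-1$, write $P_m^+(i)$ for the path on $m-1$ vertices with a new leaf joined to its $i$th vertex.

\begin{theorem}[\upshape Ma, Liu, Zhang and Hong~\cite{MLZH}]\label{path}
Let $k,m\geq1$, and let $G$ be a $k$-connected triangle-free graph with $\delta(G)\geq k+\lceil m/2\rceil$. Let $F_0$ be any end of $G$ if $\kappa(G)=k$, and let $F_0=V(G)$ otherwise. Then every vertex of $F_0$ is an endvertex of an $m$-vertex path $P\subseteq G[F_0]$ for which $G-V(P)$ is $k$-connected.
\end{theorem}

\begin{theorem}[\upshape Ma, Liu, Zhang and Hong~\cite{MLZH}]\label{pendant}
Let $k\geq1$, let $T=P_m^+(i)$ have bipartition $(X,Y)$, and let $G$ be a $k$-connected triangle-free graph with $\delta(G)\geq k+\max\{|X|,|Y|\}$. Let $F_0$ be any end of $G$ if $\kappa(G)=k$, and let $F_0=V(G)$ otherwise. Then $G[F_0]$ has a copy $T'$ of $T$ for which $G-V(T')$ is $k$-connected.
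\end{theorem}

Balanced complete bipartite graphs show that neither bound can be lowered \cite{Luo,MLZH}. The purpose of this note is to give a short proof of both theorems that relies on no earlier result.

The proof in \cite{MLZH} deletes vertices from ends. Shortly before the tree is complete, an end may be a single vertex of degree $k$, which need not be removable. That proof therefore deletes the last two vertices together and runs its induction in steps of two. It needs Mader's lemma on completing a cutset, two lemmas for undoing the completion, a separate lemma on deleting an edge, and a long argument for $P_6^+(3)$. We use instead a fragment that is minimal among those with more than $k$ vertices on both sides. One deletion lemma (Lemma \ref{delete}) then replaces these ingredients, and it covers $\kappa(G)=k$ and $\kappa(G)>k$ together.

Several ideas are borrowed. Crossing a cutset with a minimal member of a restricted family of fragments is a classical technique, see Mader \cite{Mader88}. For triangle-free graphs, arguments of this kind were used by Thomassen \cite{Thomassen}, and in \cite{LiuNing,MLZH} to delete an edge. Lemmas \ref{size} and \ref{moves} below adapt Lemmas 2.2, 2.4 and 2.5 of \cite{MLZH}. The three cases and the sliding path in Section \ref{secpendant} follow \cite[Proposition 4.2]{MLZH}. The induction by one leaf and the use of a spare deleted vertex for $K_{1,3}$ appear, under Mader's degree bound, in an earlier paper of the same authors \cite[Section 3]{MLZH0}.

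Section \ref{prelim} contains all the arguments about cutsets. Theorems \ref{path} and \ref{pendant} are deduced in Sections \ref{secpath} and \ref{secpendant}.

\section{Preliminaries}\label{prelim}

From now on, $k$ and $t$ are positive integers, $G$ is a $k$-connected triangle-free graph with $\delta(G)\geq k+t$, and $F_0$ is as in the two theorems. We abbreviate $W\cup\{v\}$ to $W+v$.

For a graph $H$, let $\rho(H)$ be the least number of parts in a partition of $V(H)$ into single vertices and pairs of adjacent vertices. Deleting vertices or adding edges does not increase $\rho$, and $|V(H)|\leq2\rho(H)$. For $W\subseteq V(G)$, put $\rho(W)=\rho(G[W])$. No vertex of $G$ is adjacent to both vertices of an edge, so each vertex has at most $\rho(W)$ neighbors in $W$. In particular,
\begin{equation}\label{deg}
\text{if $\rho(W)\leq t$, then every vertex of $G$ has at least $k$ neighbors outside $W$.}
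\end{equation}

\begin{lemma}\label{size}
Let $A,W\subseteq V(G)$ satisfy $|W|<2t$ and $|N_G(A)\setminus W|\leq k$. If $G[A]$ has an edge, then $|A\setminus W|>k$.
\end{lemma}
\begin{proof}
Two adjacent vertices of $A$ have disjoint neighborhoods, both contained in $A\cup N_G(A)$. Hence $2k+2t\leq|A\cup N_G(A)|\leq|A\setminus W|+k+|W|$.
\end{proof}

For a graph $H$ and $F\subseteq V(H)$, put $\bar F=V(H)\setminus(F\cup N_H(F))$. We call $F$ a {\it region} of $H$ if either $F=V(H)$, or
\[
|N_H(F)|\leq k,\qquad |F|>k\qquad\text{and}\qquad|\bar F|>k.
\]
A pair $(W,F)$ of subsets of $V(G)$ is {\it good} if $\rho(W)\leq t$, $|W|<2t$, the graph $G-W$ is $k$-connected, and $F$ is an inclusion-minimal region of $G-W$. A vertex of $W$ is {\it active} in this pair if it has a neighbor in $F$, and {\it inactive} otherwise.

The pair $(\emptyset,F_0)$ is good. Indeed, if $\kappa(G)>k$, then $V(G)$ is the only region of $G$. If $\kappa(G)=k$, then every fragment spans an edge because $\delta(G)>k$, and so has more than $k$ vertices by Lemma \ref{size}. Since $\bar F$ is a fragment whenever $F$ is, the regions other than $V(G)$ are exactly the fragments.

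\begin{lemma}\label{delete}
Let $(W,F)$ be good and let $v\in F$. Suppose that every vertex of $F$ has at least $k$ neighbors outside $W+v$. Then $G-U$ is $k$-connected for every $U\subseteq W+v$ with $\rho(U)\leq t$.
\end{lemma}

By \eqref{deg}, the assumption on neighbors holds whenever $\rho(W+v)\leq t$. We use the lemma in that situation, with $U=W+v$, except for one application to $K_{1,3}$.

\begin{proof}
Suppose that $G-U$ is not $k$-connected. By \eqref{deg}, it is nonempty and has minimum degree at least $k$. So its vertex set has a partition $(A_1,Q,A_2)$ such that $|Q|<k$, no edge joins $A_1$ to $A_2$, and each $A_j$ spans an edge. Put
\[
H=G-W,\qquad B_j=A_j\setminus W,\qquad S'=(Q\cup U)\setminus W\subseteq Q+v.
\]
Then $(B_1,S',B_2)$ is a partition of $V(H)$. As $N_G(A_j)\setminus W\subseteq S'$, Lemma \ref{size} gives $|B_1|,|B_2|>k$. Thus $S'$ is a cutset of the $k$-connected graph $H$, which forces $|S'|=k$ and $v\in S'$. Moreover $B_1$ is a region of $H$, so $F\neq V(H)$ by minimality. Let $S=N_H(F)$.

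The sets $F,\bar F,B_1,B_2$ are all larger than $S$ and $S'$. So each of $F,\bar F$ meets $B_1\cup B_2$, and each of $B_1,B_2$ meets $F\cup\bar F$. We can therefore number $B_1,B_2$ so that $C=F\cap B_1$ and $D=\bar F\cap B_2$ are both nonempty. Now
\[
N_H(C)\subseteq(S'\cap F)\cup(S\setminus B_2)
\quad\text{and}\quad
N_H(D)\subseteq(S'\setminus F)\cup(S\cap B_2).
\]
Each left-hand side separates $C$ from $D$ in $H$, and so has at least $k$ vertices. The sizes of the right-hand sides add up to $|S|+|S'|\leq2k$. Hence both inclusions are equalities, $|N_H(C)|=k$, and $v\in N_H(C)$.

A vertex of $C$ has at least $k$ neighbors in $H-v$, and at most $k-1$ of them lie in $N_H(C)$. So $C$ spans an edge, and $|C|>k$ by Lemma \ref{size}. Since $\bar C\supseteq\bar F$, the set $C\subseteq F\setminus\{v\}$ is a region of $H$, contrary to the minimality of $F$.
\end{proof}

The next lemma lets us put inactive vertices back and delete new ones.

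\begin{lemma}\label{moves}
Let $(W,F)$ be good.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $I\subseteq W$ consists of inactive vertices, then $(W\setminus I,F)$ is good.
\item Let $\rho(W)<t$ and $W\subsetneq U\subseteq W\cup F$. If $\rho(U)\leq t$, $|U|<2t$ and $G-U$ is $k$-connected, then there is a good pair $(U,F')$ with $F'\subsetneq F$ in which some vertex of $U\setminus W$ is active.
\item If $\rho(W)<t$ and $v\in F$, then there is a good pair $(W+v,F')$ with $F'\subsetneq F$ in which $v$ is active.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H=G-W$, and take $\bar F$ in $H$.

(a) Assume that $I\neq\emptyset$. By \eqref{deg}, every vertex of $I$ has at least $k$ neighbors in $H$. So $H'=G-(W\setminus I)$ is $k$-connected, and $F\neq V(H)$. A set $A\subseteq F$ has the same neighborhood in $H'$ as in $H$, and this neighborhood misses $\bar F$. Thus, in either graph, $A$ is a region if and only if $|N_H(A)|\leq k<|A|$. Hence $F$ is a minimal region of $H'$.

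(b) We first show that $F\setminus U$ is a region of $G-U$. This is clear if $F=V(H)$. Otherwise $F$ spans an edge, because $\rho(W)<t$ gives $\delta(H)>k$. Then $|F\setminus U|>k$ by Lemma \ref{size}, and $N_H(F)$ separates $F\setminus U$ from $\bar F$ in $G-U$, as required.

Let $F'\subseteq F\setminus U$ be a minimal region of $G-U$. Then $(U,F')$ is good. If no vertex of $U\setminus W$ were active, then $(W,F')$ would be good by (a), contrary to the minimality of $F$.

(c) We have $\rho(W+v)\leq t$ and $|W+v|\leq2\rho(W)+1<2t$. By Lemma \ref{delete}, $G-(W+v)$ is $k$-connected, so (b) applies with $U=W+v$.
\end{proof}

\section{Proof of Theorem \ref{path}}\label{secpath}

To {\it attach a path of length $r$} at a vertex $w$ of a tree is to add a path $wv_1\cdots v_r$ in which $v_1,\ldots,v_r$ are new vertices.

\begin{lemma}\label{attach}
Let $R$ be a subtree of $G$, and let $w$ be an active vertex of a good pair $(V(R),F)$. Let $T$ be the abstract tree obtained from $R$ by attaching a path of length $r\geq1$ at $w$. If $\rho(T)\leq t$, then $G$ has a path $wv_1\cdots v_r$ with $v_1,\ldots,v_r\in F$ such that $G-(V(R)\cup\{v_1,\ldots,v_r\})$ is $k$-connected.
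\end{lemma}
\begin{proof}
We use induction on $r$. Let $v_1\in F$ be a neighbor of $w$. If $r=1$, then $\rho(V(R)+v_1)\leq t$ and Lemma \ref{delete} applies.

Let $r\geq2$. In a partition attaining $\rho(T)$, the part containing the last new vertex misses $R$. Hence $\rho(V(R))<t$. Lemma \ref{moves}(c) gives a good pair $(V(R)+v_1,F')$ with $F'\subseteq F$ in which $v_1$ is active. Now add the edge $wv_1$ to $R$, and attach a path of length $r-1$ at $v_1$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{path}]
Let $t=\lceil m/2\rceil$, which is the value of $\rho$ for the $m$-vertex path, and let $v\in F_0$. Lemma \ref{moves}(c), applied to $(\emptyset,F_0)$, gives a good pair $(\{v\},F)$ with $F\subseteq F_0$ in which $v$ is active. This settles $m=1$. For $m\geq2$, attach a path of length $m-1$ at $v$ by Lemma \ref{attach}.
\end{proof}

\section{Proof of Theorem \ref{pendant}}\label{secpendant}

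\begin{proof}[Proof of Theorem \ref{pendant}]
Fix $G$ and $F_0$, and use induction on $m$. By Theorem \ref{path}, we may assume that $T$ is not a path. Then $T$ consists of three paths
\[
cu,\qquad cx_1\cdots x_a,\qquad cy_1\cdots y_b\qquad(1\leq a\leq b)
\]
that share only $c$. Put $y_0=c$ and $t=\max\{|X|,|Y|\}$. We have
\begin{equation}\label{rhoT}
\rho(T)\leq1+\lceil a/2\rceil+\lceil b/2\rceil\leq t.
\end{equation}
For the first inequality, pair $c$ with $u$ and pair consecutive vertices along $x_1\cdots x_a$ and $y_1\cdots y_b$. For the second, note that the middle term is the size of the class of $(X,Y)$ not containing $c$.

The tree $T-y_b$ is again a path with an added leaf, and its classes have size at most $t$. By induction, $G[F_0]$ has a copy $R$ of $T-y_b$ such that $G-V(R)$ is $k$-connected. We name the vertices of $R$ as in $T$. Since $\rho(V(R))\leq t$ and $|V(R)|<m\leq2t$, Lemma \ref{moves}(b) applies to $(\emptyset,F_0)$ with $U=V(R)$. It gives a good pair $(V(R),F)$ with $F\subseteq F_0$ and with at least one active vertex.

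\medskip
{\bf Case A.} One of $y_0,\ldots,y_{b-1}$ is active.

Let $y_j$ be the last active one. Put back $y_{j+1},\ldots,y_{b-1}$ by Lemma \ref{moves}(a), and attach a path of length $b-j$ at $y_j$ by Lemma \ref{attach}. The result is the required copy of $T$.

\medskip
{\bf Case B.} The vertices $y_0,\ldots,y_{b-1}$ are inactive, $u$ is active, and $b\geq2$.

In the same way, put back $y_2,\ldots,y_{b-1}$ and attach a path of length $b-1$ at $u$. This gives the required copy of $T$, with the roles of $u$ and $y_1$ exchanged.

\medskip
{\bf Case C.} Neither of the previous cases holds.

Then $y_0,\ldots,y_{b-1}$ are inactive. If $b\geq2$, then $u$ is also inactive, so some $x_h$ is active, and we put $Z=\emptyset$. If $b=1$, then $R$ is the path $ucx_1$. By symmetry we may then assume that $x_1$ is active, and we put $Z=\{u\}$.

Consider all good pairs $(Z\cup V(P),F')$ such that $F'\subseteq F_0$ and $P=p_1\cdots p_n$ is a path in $G[F_0]-Z$ with
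\[
n\leq a+2,\qquad p_1\text{ inactive},\qquad p_n\text{ active}.
\]
Such a pair exists by Lemma \ref{moves}(a): take $F'=F$ and $P=cx_1\cdots x_h$, where $x_h$ is the last active vertex among $x_1,\ldots,x_a$. Choose one with $|F'|$ minimum and, subject to this, with $n$ minimum.

The vertex $p_2$ is active, since otherwise putting back $p_1$ would decrease $n$. We claim that $n=a+2$. If $n\leq a+1$, then
\[
\rho(Z\cup V(P))\leq|Z|+\lceil(a+1)/2\rceil\leq1+\lceil a/2\rceil<t,
\]
by \eqref{rhoT} and because $a=1$ when $Z\neq\emptyset$. Lemma \ref{moves}(c) then extends $P$ by a neighbor of $p_n$ in $F'$ and replaces $F'$ by a proper subset. The new vertex is active and $p_1$ stays inactive, contrary to our choice.

So $n=a+2$, and attaching a path of length $b$ to $P$ at $p_2$ produces $T$. If $b\geq2$, then $Z=\emptyset$ and Lemma \ref{attach} finishes the proof.

If $b=1$, then $T=K_{1,3}$ and $t=3$. Let $v\in F'$ be a neighbor of $p_2$, so that $U=\{p_1,p_2,p_3,v\}\subseteq F_0$ spans a copy of $T$. A vertex of $F'$ is not adjacent to $p_1$, and is adjacent to at most one of $p_2,p_3$. It therefore has at most three neighbors in $Z\cup U$, and at least $k$ outside. By Lemma \ref{delete}, $G-U$ is $k$-connected.
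\end{proof}

\end{document}
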